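\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\gb}{\overline{g}}
\newcommand{\MA}{M_{\mathrm{ADM}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\head}[2]{\bigskip\begin{center}\textbf{#1. #2}\end{center}
\setcounter{section}{#1}\setcounter{equation}{0}}

\begin{document}

\begin{center}
\begin{large}
\textbf{Nonexistence for the Coupled Jang Systems\\ of Bray and Khuri}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent\textbf{Abstract.} Bray and Khuri reduced the Penrose
Inequality to a system which couples a generalized Jang equation to
inverse mean curvature flow, and asked whether this system can be solved
outside of spherical symmetry. We show that in general it cannot. The
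counterexample is asymptotically flat, satisfies the dominant energy
condition, and has no apparent horizon other than its boundary. It admits
no solution even if the flow may jump and the Jang metric is only
measurable. We also treat their two other couplings. The zero divergence
system has no solution, symmetric or not, on certain data with two black
holes. The conformal flow system has no solution with the expected
boundary regularity on certain slices of the Schwarzschild spacetime,
arbitrarily close to the static slice.\par}

\head{1}{Introduction}

Schoen and Yau [19] removed the hypothesis of time symmetry from the
positive mass theorem by means of an equation due to Jang [15]. In 2009
Bray and Khuri [6], [7] found a generalization of this equation which is
adapted to the Penrose Inequality (PI). It contains a free function, which
they proposed to determine from an inverse mean curvature flow (IMCF).
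They solved the resulting system in spherical symmetry, and left its
solvability for general data as the main open problem of [6]. In this
paper we answer that problem in the negative.

Let $(M,g,k)$ be a 3-dimensional initial data set with compact boundary
and one asymptotically flat end. Its energy and momentum densities are
\[
16\pi\mu=R+(\Tr_{g}k)^{2}-|k|^{2},\qquad 8\pi J=\dv_{g}(k-(\Tr_{g}k)g),
\]
and the dominant energy condition reads $\mu\geq|J|_{g}$. A closed surface
$S$, always taken to be connected and embedded, has null expansions
$\theta_{\pm}=H_{S}\pm\Tr_{S}k$ with respect to the normal pointing toward
infinity. It is a future (past) apparent horizon if $\theta_{+}=0$
($\theta_{-}=0$). When $\partial M$ consists of horizons, the PI states
that
\begin{equation}
\MA\geq\sqrt{\frac{A}{16\pi}},
\end{equation}
where $A$ is the least area needed to enclose $\partial M$. For $k=0$ this
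was proved by Huisken and Ilmanen [14], for one component, using the IMCF
of Geroch [11], and in general by Bray [4] using a conformal flow.

The method of [6], [7] replaces $g$ by the metric
$\gb=g+\phi^{2}df^{2}$ on a graph $\Sigma=\{t=f(x)\}$ in the warped
product $(M\times\mathbb{R},g+\phi^{2}dt^{2})$. If $f$ solves the
generalized Jang equation, the scalar curvature of $\gb$ is nonnegative up
to a term $-2\phi^{-1}\dv_{\gb}(\phi q)$. There are three proposals for
removing this term. One may take $\phi$ to be the weight with which the
IMCF of $\gb$ integrates scalar curvature, or the corresponding weight for
the conformal flow, or one may require $\dv_{\gb}(\phi q)=0$.

Han and Khuri [12] solved the generalized Jang equation for a class of
prescribed $\phi$, and in [13] they wrote down the conformal flow system.
Two nonexistence results are closest to ours. Carrasco and Mars [8]
disproved the stronger inequality of [7] for \textit{generalized}
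horizons, so the systems cannot always be solved with such a boundary. As
they point out, this leaves open the case of future and past horizons,
which is the setting of [6]. Jaracz [16] found spherically symmetric data
on which the zero divergence system has no \textit{radial} solution, which
leaves open the existence of nonradial ones (see [5]). As for (1.1)
itself, it has been proved with a nonsharp constant [1] and under
structural conditions on $k$ [5], [9], and a general proof has been
announced by OpenAI [18]. The authors of [5] regard that proof as a
regularization of a system of zero divergence type. The inequality does
not imply that the original systems are solvable, and we do not use it.

Our main result, Theorem 1, concerns the Jang/IMCF system. It was noticed
in [7] that this system degenerates where the flow jumps, and the hope was
for a weak theory like that of [14]. We therefore show that the integral
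inequality which a solution is meant to produce is itself false, so that
the obstruction does not depend on how jumps are treated. The idea is as
follows. We build a long, almost cylindrical neck which contains a minimal
sphere but no horizon, and whose cross sections satisfy $\int\mu>1/2$.
Flowing along the neck would then accumulate more mass than the data
possess. The Jang surface can offset this only by tilting across the neck.
But tilting increases area, and a flow issuing from the minimal sphere has
no area to spare.

Theorem 2 gives an obstruction at the boundary for vacuum data near the
static Schwarzschild slice. It does not depend on the choice of flow, and
so applies to the conformal flow, but it concerns only regular solutions.
Theorem 3 shows that the zero divergence system can fail to have any
solution, without a symmetry assumption. We do not exclude new
formulations in which the flow starts from a free boundary that is neither
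minimal nor part of $\partial M$; see the end of $\S4$.

\head{2}{The Jang/IMCF System}

For functions $f$ and $\phi\geq0$, put $\gb=g+\phi^{2}df^{2}$ and
\[
w=\frac{\phi\nabla f}{\sqrt{1+\phi^{2}|\nabla f|^{2}}},\qquad
p=\frac{\phi\nabla^{2}f+d\phi\otimes df+df\otimes d\phi}
{\sqrt{1+\phi^{2}|\nabla f|^{2}}}-k,\qquad q=p(w,\cdot),
\]
where derivatives and norms refer to $g$. The tensor $p$ is written
$h-K|_{\Sigma}$ in [6], and the generalized Jang equation is
\begin{equation}
\Tr_{\gb}\,p=0.
\end{equation}
By Theorem 1 of [6], a solution satisfies, where $\phi>0$,
\begin{equation}
\overline{R}=16\pi(\mu-J(w))+|p|_{\gb}^{2}+2|q|_{\gb}^{2}
-2\phi^{-1}\dv_{\gb}(\phi q).
\end{equation}
The Jang/IMCF system consists of (2.1) and
\begin{equation}
\dv_{\gb}\left(\frac{\nabla_{\gb}u}{|\nabla_{\gb}u|}\right)=|\nabla_{\gb}u|,
\qquad \phi^{2}=A_{0}e^{u}|\nabla_{\gb}u|^{2},
\end{equation}
where $u=0$ on a minimal surface $S_{0}\subset\Sigma$ of area $A_{0}$. We
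identify $\Sigma$ with $M$, and say that a set \textit{encloses}
$\partial M$ if it meets every path from $\partial M$ to infinity. A
\textit{classical solution} is one with the following properties. They are
the ones used in $\S5$ of [6], except that the flow need not be smooth.

\begin{enumerate}
\item[(C1)] $S_{0}$ is connected, encloses $\partial M$ (which it may
touch), and is minimal and outerminimizing for $\gb$. Away from
$\partial M$ it is smooth, and $f$, $\phi^{2}$ are smooth on the closed
region outside it. Equation (2.1) holds there wherever $\phi>0$.
\item[(C2)] The function $u$ is continuous and proper, vanishes on and
inside $S_{0}$, and solves (2.3) outside $S_{0}$ in the weak sense of
[14]. The flow surfaces are connected and have $\gb$-area $A_{0}e^{t}$.
\item[(C3)] Their Hawking masses satisfy $m(t)\to\sqrt{A_{0}/16\pi}$ as
$t\to0$ and $\limsup_{t\to\infty}m(t)\leq\MA$. The flux of $\phi q$
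through them tends to zero as $t\to0$ and as $t\to\infty$.
\end{enumerate}

Condition (C3) is what blow-up at the horizon and decay at infinity are
meant to ensure. We impose no particular form of either.

We now discard the equations and keep only their consequences. Call a
compact connected set $S_{0}$ \textit{admissible} if it encloses
$\partial M$ and $S_{0}-\partial M$ is a smooth $g$-minimal surface,
possibly empty. Examples are $\partial M$ and its outermost minimal area
enclosure, when these are connected. Let $|S|_{g}$ denote area. A
\textit{weak solution} consists of the following.

\begin{enumerate}
\item[(W1)] An admissible $S_{0}$ and a number $A_{0}\geq|S_{0}|_{g}$,
with equality if $S_{0}\cap\partial M=\emptyset$.
\item[(W2)] A Borel 1-form $\xi$, which defines $\gb=g+\xi\otimes\xi$ and
$w=\xi^{\sharp}/\sqrt{1+|\xi|_{g}^{2}}$, and a proper continuous function
$u\geq0$, zero on $\partial M$ and locally Lipschitz where positive. The
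level sets $S_{t}=\{u=t\}$ satisfy $|S_{t}|_{\gb}\leq A_{0}e^{t}$ for
almost every $t>0$.
\item[(W3)] The inequality
\begin{equation}
\MA\geq\sqrt{\frac{A_{0}}{16\pi}}+\int_{0}^{\infty}
\sqrt{\frac{A_{0}e^{t}}{16\pi}}\int_{S_{t}}(\mu-J(w))\,d\sigma_{\gb}\,dt.
\end{equation}
\end{enumerate}

The form $\xi$ stands for $\phi\,df$. It is unrestricted in jump regions.
\medskip

\textbf{Lemma 1.} \textit{A classical solution gives a weak solution with
$\xi=\phi\,df$.}\medskip

\textit{Proof.} Property (W2) is immediate. For (W1), fix a point of
$S_{0}-\partial M$ and a cutoff function $\zeta\geq0$ on $S_{0}$ which is
supported nearby and positive at that point. Let $d$ be the outward
$\gb$-distance from $S_{0}$, and let $D_{s}=\{0<d<s\zeta\}$. In a weak
flow the set $\{u<t\}$ minimizes
$|\partial F|_{\gb}-\int_{F}|\nabla_{\gb}u|$ under compactly supported
changes outside $S_{0}$. Compare it with $\{u<t\}\cup D_{s}$, use that
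$S_{0}$ is outerminimizing, and let $t\to0$. This bounds
$\int_{D_{s}}|\nabla_{\gb}u|$ by the increase in area from $S_{0}$ to the
graph $d=s\zeta$, which is $O(s^{2})$ by minimality. If $\phi^{2}$ or its
normal derivative were positive at the chosen point, (2.3) would make the
integral at least $cs^{3/2}$. Hence $\gb-g$ vanishes to second order along
$S_{0}-\partial M$, and the two metrics give this surface the same area
and mean curvature. Since $\gb\geq g$, (W1) follows.

The Geroch monotonicity formula for weak flows ([14], $\S5$) requires no
sign for $\overline{R}$. For connected flow surfaces it gives
\begin{align*}
(16\pi)^{3/2}(m(t_{2})-m(t_{1}))&\geq\int_{t_{1}}^{t_{2}}\sqrt{A_{0}e^{t}}
\int_{S_{t}}\overline{R}\,d\sigma_{\gb}\,dt\\
&=\int_{\{t_{1}<u<t_{2}\}}\phi\overline{R}\,d\omega_{\gb}.
\end{align*}
The square root of a smooth nonnegative function is locally Lipschitz.
Thus $\phi q$ is locally Lipschitz outside $S_{0}$, and it vanishes where
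$\phi=0$. We may therefore insert (2.2), drop the squares, and apply the
divergence theorem. With (C3) this yields (2.4). Q.E.D.\medskip

\textbf{Theorem 1.} \textit{There is a smooth initial data set $(M,g,k)$,
with $M$ diffeomorphic to $\mathbb{R}^{3}$ minus a ball, such that:}
\begin{enumerate}
\item[(i)] \textit{the dominant energy condition holds, and outside a
compact set the data are those of a static Schwarzschild slice;}
\item[(ii)] \textit{$\partial M$ is an apparent horizon, and no other
closed surface has $\theta_{+}\leq0$ everywhere or $\theta_{-}\leq0$
everywhere;}
\item[(iii)] \textit{the Jang/IMCF system has no weak solution, and hence
no classical solution.}
\end{enumerate}

The data are constructed in $\S3$, and (iii) is proved in $\S4$.

\head{3}{A Neck Without Horizons}

Let $\sigma$ be the unit round metric on $\Sp$ and $z$ the height
function, so that $|\nabla z|^{2}=1-z^{2}$ and $\Delta z=-2z$. Three
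constants are chosen in turn: an absolute constant $\Lambda\geq1$, fixed
in Lemma 3, then a small $\e>0$, and finally a large $L$. The letter $C$
denotes absolute constants, while terms $O(L^{-1})$ may depend on the
choices made before $L$.

Choose a smooth function $\ell$ on $[-7,7]$, affine near $7$, with
\begin{gather*}
\ell(-7)=\Lambda,\qquad\ell(0)=0,\qquad\ell(1)=\e^{3},\qquad
\ell(7)<\e^{3}+\e^{6},\\
\ell'(-7)=0,\qquad\ell'<0\text{ on }(-1,0),\qquad
\ell'>0\text{ on }(-7,-1)\cup(0,7].
\end{gather*}
Choose smooth $\alpha,\beta:\mathbb{R}\to[0,1]$, supported in $(-4,4)$ and
$(-6,6)$ respectively, with $\alpha=1$ on $[-3,3]$ and $\beta=1$ on
$[-5,5]$. Put
\[
a(x)=\e\,\alpha(x/L),\qquad b(x)=\e^{3}\beta(x/L),\qquad
\lambda(x)=\ell(x/L)\ \text{ for }|x|\leq7L.
\]
Continue $\lambda$ to $x\geq7L$ by solving
$2\lambda''=\chi(x)(1-\lambda'^{2})$, where $0\leq\chi\leq1$ is smooth,
vanishes near $7L$, and equals $1$ for $x\geq7L+L^{-1}$. Along this
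solution $\lambda'$ is nondecreasing and stays in $(0,1)$. On
$M=[-7L,\infty)\times\Sp$, with $g_{0}=dx^{2}+\sigma$, define
\begin{equation}
g=e^{2\lambda}g_{0},\qquad
k=e^{\lambda}\big(az\,g_{0}-b\,(dx\otimes dz+dz\otimes dx)\big).
\end{equation}
Note that
\begin{equation}
\lambda\geq0\text{ on }M,\qquad\lambda\geq\Lambda\text{ for }x\leq-L,\qquad
\lambda\geq\e^{3}\text{ for }x\geq L.
\end{equation}
The use of an almost cylindrical collar opening into a Schwarzschild end
follows Mantoulidis and Schoen [17]. A large horizon behind a small neck
occurs in the example of Ben-Dov [3], where however it is enclosed by a
past horizon.

A calculation in Appendix A gives
\begin{align}
8\pi e^{2\lambda}\mu&=1-2\lambda''-\lambda'^{2}+3a^{2}z^{2}-b^{2}(1-z^{2}),\\
8\pi e^{\lambda}J&=-(2a+b'+2b\lambda')\,dz+2(b-a'+a\lambda')z\,dx.
\end{align}
For $|x|\leq7L$ all derivatives appearing here are $O(L^{-1})$, so
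\[
8\pi e^{2\lambda}(\mu-|J|_{g})\geq1-C\e-O(L^{-1})>0.
\]
For $x\geq7L$ we have $k=0$ and
$8\pi e^{2\lambda}\mu=(1-\chi)(1-\lambda'^{2})\geq0$. Where $\chi=1$ the
quantity $2m=e^{\lambda}(1-\lambda'^{2})$ is constant, and with
$\rho=e^{\lambda}$ the metric is $(1-2m/\rho)^{-1}d\rho^{2}+\rho^{2}\sigma$.
This proves part (i) of Theorem 1. Evaluating $m$ at $x=7L+L^{-1}$ shows
that
\begin{equation}
2\MA\leq e^{\ell(7)+1/L}\leq e^{\e^{3}+\e^{6}}.
\end{equation}

On $\partial M$ we have $k=0$ and $\lambda'=0$, so $\theta_{\pm}=0$. To
exclude other horizons we use the following comparison. Suppose that a
smooth function $F$ has $\partial_{x}F>0$, and that its restriction to a
closed surface $S$ is maximal at $y$. The ray from $y$ in the direction
$\partial_{x}$ does not meet $S$ again, so the outer normal of $S$ at $y$
is $\nabla F/|\nabla F|$. Hence $\theta_{\pm}(S)$ at $y$ is at least the
corresponding expansion of the level set of $F$. The barriers below for
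$\theta_{+}$ and $\theta_{-}$ lean in opposite directions, which allows the
term containing $b$ to raise both expansions.\medskip

\textbf{Lemma 2.} \textit{On every closed surface $S\neq\partial M$, each
of $\theta_{+}$ and $\theta_{-}$ is positive somewhere.}\medskip

\textit{Proof.} For $s\geq-7L$ set
\begin{equation}
Y=a(s)\left(1-\tfrac{1}{2}\e^{3}z\right),\quad n=\sqrt{1-(1-z^{2})Y^{2}},
\quad\psi_{s}(z)=-\int_{0}^{z}\frac{Y}{n}\,dz,
\end{equation}
and let $\Gamma_{s}$ be the graph $x=s+\psi_{s}(z)$. We have
$|\psi_{s}|\leq2a(s)$ and $\partial_{s}\psi_{s}=O(L^{-1})$. Thus these
graphs foliate $M$, and $s$ is a smooth function on $M$ with
$\partial_{x}s>0$. By Appendix A their future expansion is given by
\begin{equation}
\begin{split}
e^{\lambda}\theta_{+}={}&2n\lambda'(x)+2(a(x)-a(s))z\\
&+\e^{3}a(s)\left[\tfrac{1}{2}(3z^{2}-1)
+2n\left(1-\tfrac{1}{2}\e^{3}z\right)(1-z^{2})\right].
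\end{split}
\end{equation}
For small $\e$ we have $n(1-\frac{1}{2}\e^{3}z)\geq\frac{3}{4}$, so the
bracket is at least $1$. Also $|a(x)-a(s)|\leq a(s)\,O(L^{-1})$. Therefore
\[
e^{\lambda}\theta_{+}\geq2n\lambda'(x)+\tfrac{1}{2}\e^{3}a(s).
\]
If $-L\leq x\leq0$, then $a(s)=\e$ and the right side is
$\frac{1}{2}\e^{4}-O(L^{-1})>0$. At all other interior points
$\lambda'>0$. So $\theta_{+}>0$ on $\Gamma_{s}$ for $s>-7L$, and comparison
with $F=s$ proves the claim for $\theta_{+}$. The reflection $z\mapsto-z$
preserves $g$ and takes $k$ to $-k$, which gives the claim for
$\theta_{-}$. Q.E.D.\medskip

This proves part (ii) of Theorem 1. We next find the surfaces from which a
flow may start.\medskip

\textbf{Lemma 3.} \textit{For a suitable absolute constant $\Lambda$, an
admissible $S_{0}$ is either the sphere $\{x=0\}$, of area $4\pi$, or
satisfies $|S_{0}|_{g}\geq16\pi$.}\medskip

\textit{Proof.} Suppose first that $x>-L$ on $S_{0}$. Then $S_{0}$ is a
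closed minimal surface. The cross sections have mean curvature
$2e^{-\lambda}\lambda'$, so $\lambda'\leq0$ at the maximum of $x|_{S_{0}}$
and $\lambda'\geq0$ at its minimum. This forces $S_{0}=\{x=0\}$.

If $x<-L$ on $S_{0}$, then $|S_{0}|_{g}\geq4\pi e^{2\Lambda}$ by (3.2),
because $S_{0}$ projects onto $\Sp$. In the remaining case the connected
set $S_{0}$ contains a point with $x=-L$. On $\{|x+L|\leq1\}$ the metric
$e^{-2\lambda(-L)}g$ converges smoothly to $g_{0}$ as $L\to\infty$. The
monotonicity formula for minimal surfaces then gives
$|S_{0}|_{g}\geq c_{0}e^{2\Lambda}$, with $c_{0}>0$ absolute. Take
$\Lambda$ so that $\min(c_{0},4\pi)e^{2\Lambda}\geq16\pi$. Q.E.D.

\head{4}{Proof of Nonexistence for the Jang/IMCF System}

Set $r_{1}=e^{\e^{3}-\e^{6}}$. The following estimate holds for every
1-form $\xi$, which is why no equation and no regularity are needed.
\medskip

\textbf{Lemma 4.} \textit{Let $\e$ be small and then $L$ large. Let $\xi$
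and $u$ be as in} (W2)\textit{, and let $S_{t}$, $t>0$, be a rectifiable
level set with $|S_{t}|_{\gb}\leq4\pi r_{1}^{2}$. Then}
\[
\int_{S_{t}}(\mu-J(w))\,d\sigma_{\gb}\geq\frac{1}{2}+\frac{\e^{2}}{4}.
\]

\textit{Proof.} We first show that $w$ is almost parallel to the neck. Let
$e_{1}=e^{-\lambda}\partial_{x}$, let $w^{\perp}$ be the part of $w$ which
is $g$-orthogonal to $e_{1}$, and put $W^{2}=1+|\xi|_{g}^{2}$. If $\nu$ is
the $g$-unit conormal of $S_{t}$, then
\[
d\sigma_{\gb}=W|\nu|_{\gb}\,d\sigma_{g},\qquad
|e_{1}|_{\gb}^{2}=1+\xi(e_{1})^{2}=W^{2}(1-|w^{\perp}|_{g}^{2}).
\]
Write $d\tau=e^{-2\lambda}d\sigma_{\gb}$. The inequality
$|\nu(e_{1})|\leq|\nu|_{\gb}|e_{1}|_{\gb}$ becomes
\begin{equation}
|\nu(e_{1})|\,d\sigma_{g_{0}}\leq\sqrt{1-|w^{\perp}|^{2}}\,d\tau
\leq\left(1-\tfrac{1}{2}|w^{\perp}|^{2}\right)d\tau.
\end{equation}
The left side is the area element of $\Sp$, pulled back by the projection
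$S_{t}\to\Sp$. This projection is onto, since $u$ is proper and vanishes
on $\partial M$. As $\tau(S_{t})\leq4\pi r_{1}^{2}$, integration of (4.1)
and the Cauchy-Schwarz inequality give
\begin{equation}
\int_{S_{t}}|w^{\perp}|^{2}d\tau\leq8\pi(r_{1}^{2}-1)\leq C\e^{3},\qquad
\int_{S_{t}}|w^{\perp}|\,d\tau\leq C\e^{3/2}.
\end{equation}

Next let $S'=S_{t}\cap\{-L\leq x\leq2L\}$, and let $G\subset\Sp$ be its
projection. We claim that
\begin{equation}
|\Sp-G|\leq C\e^{3}.
\end{equation}
If $V$ is the projection of $S_{t}\cap\{x<-L\}$, then (3.2) gives
\[
4\pi+(e^{2\Lambda}-1)|V|\leq|S_{t}|_{g}\leq4\pi r_{1}^{2},
\]
so $|V|\leq C\e^{3}$. Since $|S_{t}|_{g_{0}}\leq8\pi$, the coarea formula
provides $x_{*}\in(L,2L)$ for which $S_{t}\cap\{x=x_{*}\}$ has
$g_{0}$-length at most $8\pi/L$. This set contains the boundary of
$U=\{\omega\in\Sp:u(x_{*},\omega)<t\}$. By the isoperimetric inequality on
$\Sp$,
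\[
|U|(4\pi-|U|)\leq(8\pi/L)^{2}.
\]
Over each point of $U$ there is a point of $S_{t}$ with $x>x_{*}$, where
$\lambda\geq\e^{3}$. Hence $e^{2\e^{3}}|U|\leq4\pi r_{1}^{2}$, that is,
$4\pi-|U|\geq4\pi(1-e^{-2\e^{6}})$. It follows that $|U|\leq\e^{3}$ once
$L$ is large in terms of $\e$ alone. Over each point outside $U$ there is
a point of $S_{t}$ with $x\leq x_{*}$. Thus $\Sp-G\subset U\cup V$, which
proves (4.3).

On $S'$ we have $a=\e$ and $b=\e^{3}$. Since $|w|_{g}\leq1$, equations
(3.3) and (3.4) imply, for large $L$,
\[
8\pi e^{2\lambda}(\mu-J(w))\geq1-3\e^{3}+3\e^{2}z^{2}-2\e|w^{\perp}|
\qquad\text{on }S'.
\]
On the rest of $S_{t}$ we have $\mu-J(w)\geq0$. By (4.1)--(4.3) and
$\int_{\Sp}3z^{2}=4\pi$,
\begin{align*}
8\pi\int_{S_{t}}(\mu-J(w))\,d\sigma_{\gb}
&\geq\int_{G}(1-3\e^{3}+3\e^{2}z^{2})-C\e^{5/2}\\
&\geq4\pi(1+\e^{2})-C\e^{5/2}.
\end{align*}
For small $\e$ this is at least $4\pi(1+\e^{2}/2)$. Q.E.D.\medskip

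We can now prove part (iii) of Theorem 1. Suppose that a weak solution
exists. Almost every level set of $u$ is rectifiable. Write
$A_{0}=4\pi r_{0}^{2}$ and $r=r_{0}e^{t/2}$, so that
$dr=\sqrt{A_{0}e^{t}/16\pi}\,dt$. The integrand in (2.4) is nonnegative,
so $r_{0}\leq2\MA$. If $r_{0}<r_{1}$, then Lemma 4 applies for almost
every $r\in(r_{0},r_{1})$, and (2.4) gives
\[
2\MA\geq r_{0}+\left(1+\frac{\e^{2}}{2}\right)(r_{1}-r_{0})
=r_{1}+\frac{\e^{2}}{2}(r_{1}-r_{0}).
\]
By (3.5) we have $2\MA-r_{1}\leq3\e^{6}$. Thus in all cases
\begin{equation}
r_{1}-6\e^{4}\leq r_{0}\leq r_{1}+3\e^{6}.
\end{equation}
Since $r_{1}=1+\e^{3}+O(\e^{6})$, this implies $4\pi<A_{0}<16\pi$ for
small $\e$. But (W1) and Lemma 3 require $A_{0}=4\pi$ or $A_{0}\geq16\pi$.
This contradiction completes the proof of Theorem 1. Q.E.D.\medskip

\textbf{Remark.} \textit{The data satisfy} (1.1)\textit{, with $A=4\pi$.
Their axisymmetry plays no role, since all the inequalities used survive a
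sufficiently $C^{1}$-small change of $k$ supported in a fixed compact
subset of $\{|x|<7L\}$. Note also that} (4.4) \textit{was derived without}
(W1)\textit{. Any repair of the method which retains} (2.4) \textit{must
therefore start with an area in this narrow range, which is attained by no
minimal surface enclosing $\partial M$ and by no horizon. Whether such a
free boundary problem is solvable in general is not decided here.}

\head{5}{Boundary Behavior and the Conformal Flow}

Say that the Jang surface over a closed region $N\subset M$ is
\textit{regular} if $f$ and $\phi^{2}$ are smooth in the interior of $N$,
and the completion of this interior in the metric $\gb$ is a smooth
Riemannian manifold $\Sigma$, with minimal boundary, which projects
homeomorphically onto $N$. The smooth structures of $\Sigma$ and $N$ may
differ at the boundary, as they do when $f$ blows up. This is the
regularity under which the flows of [4] and [14] are set up.

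The coupled problems have been posed in two ways. In [13] one works outside
the outermost minimal area enclosure $S_{*}$ of $\partial M$, and
$\partial\Sigma$ is to have the same area $A$ as $S_{*}$. In [6] one works
on all of $M$, and $\phi$ vanishes on the outermost minimal surface of
$\Sigma$. We treat both.

Write the Kruskal spacetime of mass $m$ as
\[
\frac{32m^{3}}{r}e^{-r/2m}(-dT^{2}+dX^{2})+r^{2}\sigma,\qquad
X^{2}-T^{2}=\left(\frac{r}{2m}-1\right)e^{r/2m}.
\]
Let $\zeta$ be an even cutoff function equal to $1$ on $[-1,1]$, and
consider the slice $T=\e z\zeta(X)$. Up to the cutoff, these are the
slices of Carrasco and Mars [8]. Let $M_{\e}$ be the part on which
$X\geq T$.\medskip

\textbf{Theorem 2.} \textit{For small $\e>0$ the boundary of the vacuum
data set $M=M_{\e}$ is a future horizon, and there is no other horizon.
Moreover, whatever equation is used to determine $\phi$:}
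\begin{enumerate}
\item[(i)] \textit{There is no regular Jang surface over the exterior of
$S_{*}$ such that $|\partial\Sigma|_{\gb}=A$,
$\phi\geq c\,\mathrm{dist}_{\gb}(\cdot,\partial\Sigma)$ near
$\partial\Sigma$ for some $c>0$, $f$ is bounded near each point of
$S_{*}-\partial M$, and $f\to+\infty$ at each point of
$S_{*}\cap\partial M$ where $H_{\partial M}>0$.}
\item[(ii)] \textit{There is no regular Jang surface over $M$, with
$\phi=0$ on its outermost minimal surface $S_{0}$, for which the intended
conclusion holds: $\MA\geq\sqrt{|S_{0}|_{\gb}/16\pi}$, with equality only
if the data outside $S_{0}$ embed in the region $r>2\MA$ of the
Schwarzschild spacetime of mass $\MA$.}
\end{enumerate}

\textbf{Remark.} \textit{The lower bound for $\phi$ in} (i) \textit{is a
hypothesis. It says that $\phi$ vanishes no faster than the Schwarzschild
warping factor. The conclusion in} (ii) \textit{is the one derived from a
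smooth solution in} [6] \textit{for the IMCF, and in} [13] \textit{for the
conformal flow.}\medskip

\textit{Proof.} A level set $X\mp T=c$ in the slice is a cut of a
spherically symmetric null hypersurface, so its expansion $\theta_{\pm}$
has the sign of $c$. In particular $\partial M=\{X=\e z\}$ is a future
horizon, of area $16\pi m^{2}$. By the comparison of $\S3$ there is no
other future horizon, and a past horizon must lie in
\[
M\cap\{X+T\leq0\}\subset\{z\leq0,\ |X|\leq\e\}.
\]
Let $F=X-\eta\log(1-z)$. Since $\Delta_{\sigma}\log(1-z)=-1$, for a small
fixed $\eta>0$ the level sets of $F$ in the static slice have positive
mean curvature at all points of $\{z\leq0,\ X=0\}$. For small $\e$ they
therefore have $\theta_{-}>0$ on the set above. Comparison with $F$
excludes past horizons.

The metric of the slice is even in $X$, and differs from the static metric
by $O(\e^{2})$ on a compact set. So the mean curvature of $\{X=c\}$ has
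the sign of $c$, and $\{X=0\}$ is the only closed minimal surface in the
slice. It does not lie in $M$. Hence
\begin{equation}
M\text{ contains no closed minimal surface.}
\end{equation}
The Jacobi operator of $\{X=0\}$ in the static slice is a positive
multiple of $1-\Delta_{\sigma}$. Thus $H_{\partial M}=c_{1}\e z+O(\e^{2})$
with $c_{1}>0$, which is negative near $z=-1$.

We now prove (i). The enclosure $S_{*}$ is $C^{1,1}$, it is minimal away
from $\partial M$, and its mean curvature equals $H_{\partial M}\geq0$
almost everywhere on $S_{*}\cap\partial M$ ([14], $\S1$). Fix a component
$S$. It cannot be $\partial M$, so it has a nonempty open subset disjoint
from $\partial M$. By (5.1), the part of $S\cap\partial M$ on which
$H_{\partial M}>0$ has positive area.

Suppose that the Jang surface exists, and let $P_{s}\subset\Sigma$ be the
surface at small distance $s$ from $\partial\Sigma$. Minimality gives
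$|P_{s}|_{\gb}=A+O(s^{2})$. Since $P_{s}$ encloses $\partial M$ and
$g=\gb-\phi^{2}df^{2}$,
\begin{align*}
A\leq|P_{s}|_{g}&=\int_{P_{s}}\sqrt{1-\phi^{2}|\nabla^{P_{s}}f|_{\gb}^{2}}
\,d\sigma_{\gb}\\
&\leq A+O(s^{2})-\frac{c^{2}s^{2}}{2}
\int_{P_{s}}|\nabla^{P_{s}}f|_{\gb}^{2}\,d\sigma_{\gb}.
\end{align*}
So the Dirichlet energy of $f|_{P_{s}}$ is bounded as $s\to0$. Using
normal geodesics, regard $f|_{P_{s}}$ as a function $f_{s}$ on the
component of $\partial\Sigma$ over $S$. These functions are uniformly
bounded on an open set, so by the Poincar\'{e} inequality they are bounded
in $L^{2}$. However, the projection $\Sigma\to M$ does not increase area,
so $f_{s}\to+\infty$ on a set of positive measure. This contradicts
Fatou's lemma.

For (ii), the strong maximum principle shows that each component of
$S_{0}$ equals $\partial\Sigma$ or lies in the interior. On an interior
component the smooth nonnegative function $\phi^{2}$ vanishes to second
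order, so that component is $g$-minimal, contrary to (5.1). Hence
$S_{0}=\partial\Sigma$ and $|S_{0}|_{\gb}\geq|\partial M|_{g}=16\pi m^{2}$.
As $\MA=m$, equality holds, and the interior of $M$ must embed in the
region $r>2m$. In vacuum the Gauss and Codazzi equations determine the
spacetime curvature from $(g,k)$, and with it the invariant
$|\mathrm{Riem}|^{2}=48m^{2}r^{-6}$. So $r$ is the same for both
embeddings. But $r<2m$ at the interior point $X=0$, $z=-1$ of $M$. Q.E.D.
\medskip

As observed in [8], the static time and lapse do solve the generalized
Jang equation on the smaller region $X>|T|$. That solution has a free
boundary, and blows down in the interior of $M_{\e}$.

\head{6}{The Zero Divergence System}

The remaining proposal of [7] is to solve (2.1) together with
\begin{equation}
\dv_{\gb}(\phi q)=0,
\end{equation}
where $\phi>0$ in the interior, $f\to+\infty$ at future horizons, and
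$f\to0$ at infinity. Here the obstruction is topological. If $k$ is a
negative multiple of $g$ then $f$ can have no saddle point, whereas two
black holes force one.\medskip

\textbf{Theorem 3.} \textit{There is a smooth asymptotically flat initial
data set satisfying the dominant energy condition, whose boundary consists
of future horizons and whose interior contains no horizon, with the
following property. There are no $f\in C^{2}$ and positive $\phi\in C^{1}$
on the interior which satisfy} (2.1)\textit{, satisfy} (6.1) \textit{in
the sense of distributions, and have $f\to+\infty$ at $\partial M$ and
$f\to0$ at infinity.}\medskip

\textit{Proof.} For $y\in\mathbb{R}^{3}$ write
$\langle y\rangle=\sqrt{1+|y|^{2}}$. Let $y_{\pm}=(0,0,\pm d)$ with $d$
large, and let $\eta>0$ be small. On $N=\{|y-y_{\pm}|\geq\frac{1}{2}\}$
define $g=U^{4}\delta$ and $k=-\kappa g$, where
\[
U=1+\frac{1}{|y-y_{+}|}+\frac{1}{|y-y_{-}|}+\frac{\eta}{\langle y\rangle},
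\qquad\kappa=\frac{\eta^{2}}{\langle y\rangle^{4}}.
\]
Then $1\leq U\leq6$ and
\[
16\pi\mu\geq R=24\eta U^{-5}\langle y\rangle^{-5},\qquad
8\pi|J|_{g}=2|d\kappa|_{g}\leq8\eta^{2}\langle y\rangle^{-5}.
\]
So the dominant energy condition holds for small $\eta$. From
$U^{2}H_{g}=H_{\delta}+4\partial_{\nu}\log U$ we see that $\theta_{+}<0$
on $\partial N$, where the right side is close to $4-\frac{16}{3}$, and
that $\theta_{+}>0$ on large spheres.

By the theorem of Andersson and Metzger [2] and Eichmair [10], there is
then a largest compact region containing $\partial N$ whose outer boundary
has $\theta_{+}\leq0$, and this outer boundary is smooth with
$\theta_{+}=0$. Let $M$ be the closure of the unbounded component of the
complement. Every surface has $\theta_{+}<\theta_{-}$, so a horizon of
either kind in the interior of $M$ would contradict maximality.

We claim that $\partial M$ is disconnected. The Euclidean Hessian of
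$\Phi=y_{1}^{2}+y_{2}^{2}-\frac{1}{2}y_{3}^{2}$ has trace at least $1$ on
every plane. So $|H_{\delta}||\nabla\Phi|\geq1$ at a maximum point of
$\Phi|_{\partial M}$. On the other hand, where $\Phi\geq0$ we have
$|y-y_{\pm}|^{2}\geq\frac{1}{6}(|y|^{2}+d^{2})$. At such points of
$\partial M$ the equation $H_{g}=2\kappa$ gives
\[
|H_{\delta}||\nabla\Phi|\leq C|y|\left(\frac{1}{|y|^{2}+d^{2}}
+\frac{\eta}{\langle y\rangle^{2}}\right)\leq C(d^{-1}+\eta)<1.
\]
Hence $\Phi<0$ on $\partial M$. The plane $y_{3}=0$ thus lies in the
interior of $M$, and there is a component of $\partial M$ on each side of
it.

Suppose now that a solution exists, and let $y_{0}$ be a critical point of
$f$. There $\gb=g$ and $p=\phi\nabla^{2}f-k$. In $g$-normal coordinates
$v$ centered at $y_{0}$,
\[
\phi q_{i}=(\phi^{2}p_{ij}\nabla_{jl}f)(y_{0})\,v^{l}+o(|v|).
\]
By (6.1) the flux of $\phi q$ through small spheres is zero, so the trace
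of the linear part vanishes. Since $p$ is trace free by (2.1) and $k$ is
pure trace, this says that
\[
0=\langle p,\phi\nabla^{2}f\rangle=\langle p,p+k\rangle=|p|^{2}
\qquad\text{at }y_{0}.
\]
Therefore $\nabla^{2}f=-\kappa\phi^{-1}g$ at $y_{0}$, and every critical
point of $f$ is a nondegenerate maximum.

In particular $f$ has no minimum, so it is a proper map from the interior
of $M$ to $(0,\infty)$. Follow a gradient line of $f$ upward. If $f$ stays
bounded, the line converges to a local maximum. Otherwise it enters
$\{f>c\}$ for every $c$. For large $c$ this set lies in disjoint collars
of the components of $\partial M$, so the line tends to exactly one
component. The basins of the maxima and of the boundary components are
open and disjoint, and they cover the interior of $M$. At least two of
them are nonempty, which is impossible since the interior is connected.
Q.E.D.

\head{7}{Appendix A}

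Here we verify (3.3), (3.4), and (3.7). Write $k=e^{\lambda}k_{0}$ with
$k_{0}=azg_{0}-bB$, where $B=dx\otimes dz+dz\otimes dx$. With respect to
$g_{0}$ the tensor $B$ is trace free, $|B|^{2}=2(1-z^{2})$, and
$\dv(bB)=b'dz-2bz\,dx$.\medskip

\textbf{Claim 1.} \textit{Equations} (3.3) \textit{and} (3.4)
\textit{hold.}\medskip

\textit{Proof.} The first follows from
\begin{gather*}
e^{2\lambda}R=2-4\lambda''-2\lambda'^{2},\qquad
e^{\lambda}\Tr_{g}k=3az,\\
e^{2\lambda}|k|_{g}^{2}=3a^{2}z^{2}+2b^{2}(1-z^{2}).
\end{gather*}
For the second, $k-(\Tr_{g}k)g=e^{\lambda}\Pi$ with $\Pi=-2azg_{0}-bB$.
The conformal transformation law for the divergence gives
\[
8\pi e^{\lambda}J=\dv_{g_{0}}\Pi+2\lambda'\Pi(\partial_{x},\cdot)
-\lambda'(\Tr_{g_{0}}\Pi)\,dx.
\]
It remains to substitute
\begin{gather*}
\dv_{g_{0}}\Pi=-(2a+b')\,dz+2(b-a')z\,dx,\\
\Pi(\partial_{x},\cdot)=-2az\,dx-b\,dz,\qquad\Tr_{g_{0}}\Pi=-6az.
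\end{gather*}
Q.E.D.\medskip

\textbf{Claim 2.} \textit{Equation} (3.7) \textit{holds.}\medskip

\textit{Proof.} By (3.6) the $g_{0}$-unit normal of $\Gamma_{s}$ is
$\nu_{0}=n\partial_{x}+Y\nabla z$. With $s$ fixed, extend it independently
of $x$. The mean curvature for $g_{0}$ is then
\[
H_{0}=\dv_{g_{0}}\nu_{0}=\partial_{z}\big((1-z^{2})Y\big)
=a(s)\left(-2z+\tfrac{1}{2}\e^{3}(3z^{2}-1)\right),
\]
and $e^{\lambda}H=H_{0}+2n\lambda'$. Furthermore
\[
e^{\lambda}\Tr_{\Gamma_{s}}k=2a(x)z+b(x)B(\nu_{0},\nu_{0})
=2a(x)z+2b(x)nY(1-z^{2}).
\]
If $Y\neq0$ then $|s|<4L$, so $b=\e^{3}$ on $\Gamma_{s}$. Adding the two
expressions gives (3.7). Q.E.D.

\bigskip
\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item B. Allen, E. Bryden, D. Kazaras, and M. Khuri, \textit{Proof of the
spacetime Penrose inequality with suboptimal constant in the
asymptotically flat and asymptotically hyperboloidal regimes}, preprint,
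arXiv:2504.10641, 2025.

\item L. Andersson, and J. Metzger, \textit{The area of horizons and the
trapped region}, Commun. Math. Phys., \textbf{290} (2009), 941-972.

\item I. Ben-Dov, \textit{The Penrose inequality and apparent horizons},
Phys. Rev. D, \textbf{70} (2004), 124031.

\item H. Bray, \textit{Proof of the Riemannian Penrose inequality using
the positive mass theorem}, J. Differential Geom., \textbf{59} (2001),
177-267.

\item H. Bray, T. Dolmen, M. Khuri, and D. Schmidt, \textit{Proof of the
Penrose conjecture for maximally parameterized initial data sets},
preprint, arXiv:2610.20559, 2026.

\item H. Bray, and M. Khuri, \textit{A Jang equation approach to the
Penrose inequality}, Discrete Contin. Dyn. Syst., \textbf{27} (2010),
741-766.

\item H. Bray, and M. Khuri, \textit{P.D.E.'s which imply the Penrose
conjecture}, Asian J. Math., \textbf{15} (2011), 557-610.

\item A. Carrasco, and M. Mars, \textit{A counter-example to a recent
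version of the Penrose conjecture}, Class. Q. Grav., \textbf{27} (2010),
062001.

\item C. Dong, \textit{The Penrose conjecture for initial data sets
satisfying a 2-convexity condition}, preprint, arXiv:2607.20741, 2026.

\item M. Eichmair, \textit{Existence, regularity, and properties of
generalized apparent horizons}, Commun. Math. Phys., \textbf{294} (2010),
745-760.

\item R. Geroch, \textit{Energy extraction}, Ann. New York Acad. Sci.,
\textbf{224} (1973), 108-117.

\item Q. Han, and M. Khuri, \textit{Existence and blow-up behavior for
solutions of the generalized Jang equation}, Comm. Partial Differential
Equations, \textbf{38} (2013), 2199-2237.

\item Q. Han, and M. Khuri, \textit{The conformal flow of metrics and the
general Penrose inequality}, Adv. Math. Phys. (2018), arXiv:1409.0067.

\item G. Huisken, and T. Ilmanen, \textit{The inverse mean curvature flow
and the Riemannian Penrose inequality}, J. Differential Geom., \textbf{59}
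(2001), 353-437.

\item P.-S. Jang, \textit{On the positivity of energy in General
Relativity}, J. Math. Phys., \textbf{19} (1978), 1152-1155.

\item J. Jaracz, \textit{Nonexistence of solutions to the coupled
generalized Jang equation/zero divergence system}, Class. Q. Grav.,
\textbf{40} (2023), 195013.

\item C. Mantoulidis, and R. Schoen, \textit{On the Bartnik mass of
apparent horizons}, Class. Q. Grav., \textbf{32} (2015), 205002.

\item OpenAI, \textit{The spacetime Penrose inequality and enclosing
area}, preprint, github.com/openai/math, 2026.

\item R. Schoen, and S.-T. Yau, \textit{Proof of the positive mass theorem
II}, Commun. Math. Phys., \textbf{79} (1981), 231-260.
\end{enumerate}

\end{document}
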